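\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx}
\usepackage[round]{natbib}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\CR}{\mathrm{CR}}
\newcommand{\one}{\mathbf{1}}

\title{Short Proofs for Strategic Buying Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An agent that shops on a consumer's behalf must choose when to buy before a
deadline. Fu and Hu (2026) solve this problem in stationary, Bayesian, and
robust information regimes. We give short, self-contained proofs of their main
results in all three. In the stationary and Bayesian regimes, we show that a
warning of the next price change would be worthless. This yields both optimal
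threshold policies and the differential equation for the stationary threshold.
For the value of knowing the price distribution, we replace posterior
concentration by two Poisson probabilities. The argument needs only one of the
three original regularity conditions, and it improves the bound from
$O(T^{-1/\alpha}+\sqrt{\log T/T})$ to $O(T^{-1/\alpha})$, where $T$ is the
window length and $\alpha$ is the lower-tail exponent of prices. In the robust
regime, one saddle-point calculation gives the optimal competitive ratio and
the minimax regret for every valuation.
\end{abstract}

\section{Introduction}

Software agents can now watch a posted price and complete a purchase without
the consumer. Such an agent needs a rule for when to buy, and the right rule
depends on what it knows about future prices. \citet{FH} derive optimal rules
under three information regimes. Their paper labels no single statement as its
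main theorem, so we treat the whole characterization announced in its abstract,
namely their Propositions 1, 3, 6, 7, and 8. We prove each at full strength and
use none of their lemmas.

The first regime has Poisson price adjustments with a known distribution of new
prices. The optimal policy is a time-dependent threshold that solves an
ordinary differential equation (ODE). Our proof compares the agent with one who
is warned just before each adjustment. The warned agent takes the larger of the
current surplus and the value of a fresh price. That value falls as the deadline
approaches, so an unwarned agent can make the same choice by buying as soon as
it falls to the current surplus.

The second regime makes the distribution unknown. The same comparison gives the
belief-dependent threshold. The harder question is how much the agent loses by
not knowing the distribution, and our largest simplification is here. Fu and Hu
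estimate the parameter and then control the effect of the estimation error on
the threshold. We instead record the lowest price in the first half of the
window and accept any later price within a growing margin of it. The analysis is
shorter, assumes less, and gives a stronger bound.

The third regime provides only price bounds. Fu and Hu treat the competitive
ratio and regret separately, and divide each analysis by the consumer's
valuation. After a change of variables, we verify one policy against one
adversary under a known criterion that contains both objectives. The separate
cases appear only at the end, when a function of one variable is maximized on an
interval.

Table~\ref{tab} compares the arguments. All proofs are in the E-Companion below.

\begin{table}[ht]
\centering\small
\caption{Results and Proof Ingredients}\label{tab}
\begin{tabularx}{\textwidth}{@{}>{\raggedright\arraybackslash}p{0.22\textwidth}
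>{\raggedright\arraybackslash}X>{\raggedright\arraybackslash}p{0.27\textwidth}@{}}
\toprule
Result of Fu and Hu & Original proof & Proof given here\\
\midrule
Optimal thresholds (Propositions 1, 3) &
Coupling lemma, variational inequality, and boundary identification; a separate
Bayesian argument &
One comparison for both regimes (Propositions \ref{p:stat}, \ref{p:bayes})\\
\midrule
Information gap (Proposition 6) &
Five lemmas: ODE decay, the Brascamp--Lieb inequality, posterior concentration,
Wasserstein stability of thresholds, and acting regret &
Two Poisson probabilities (Proposition \ref{p:gap})\\
\midrule
Ratio and regret (Propositions 7, 8) &
Four lemmas with ten labeled cases &
One saddle point (Propositions \ref{p:saddle}--\ref{p:reg})\\
\bottomrule
\end{tabularx}
\end{table}

\section{Literature Review}

The models and the results being reproved are due to \citet{FH}, and we know of
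no other proofs of them. We also keep two of their devices: an observation phase
of length $T/2$, and flash-sale price paths.

Our threshold argument draws on classical optimal stopping. The ODE is that of
asset selling with Poisson offers \citep{Karlin,Elfving}; see \citet{Katriel}
for a recent treatment. In that model an offer must be taken on arrival, whereas
here it remains available until replaced. Our comparison combines the idea of an
information relaxation \citep{BSS} with the logic of monotone stopping problems
\citep{CRS}. Constructing a value function one jump at a time is standard
\citep{Gugerli}, and Fu and Hu use it for their comparative statics.

The information gap relates to stopping under an unknown distribution. Comparing
offers with the best of an initial sample comes from the secretary problem, and
relaxing the acceptance standard near the deadline is familiar from rank
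minimization \citep{CMRS}. \citet{GZ} obtain nearly optimal regret rates with
rank-based rules. \citet{KGP} attain the full-information rate for a power
family with known endpoints, using confidence bounds and dynamic programming.
Our rule works with an unknown endpoint and needs only a lower bound on the mass
near it.

Finally, the robust regime is close to one-way trading \citep{EFKT} and to
pricing with support information \citep{BS,EM}. Logarithmic threshold
distributions and equal-revenue adversaries come from this literature.
Subtracting the payoff from a multiple of the benchmark, so as to treat ratio
and regret together, is the adjustable regret of \citet{Lan} and the
$\lambda$-regret of \citet{ABB}. Lan uses it to simplify the analysis of one-way
trading. We claim none of these ideas. Our contribution in this regime is to
carry the initial price and the fallback purchase through a single calculation.

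\section{Purchase-Timing Setting}

\paragraph{Decision primitives.}
The consumer values one item at $v>0$. The agent watches a nonnegative price on
$[0,T]$, where $T>0$, and may stop once. Stopping at price $p$ yields
$u(p):=(v-p)^+$, so stopping above $v$ amounts to leaving without the item. We
write $t$ for elapsed time and $s=T-t$ for time-to-go.

\paragraph{Information regimes.}
In the two stochastic regimes, adjustments occur at the points $t_1<t_2<\cdots$
of a Poisson process with rate $\lambda>0$. With $t_0=0$, the price is $P_t=Y_n$
on $[t_n,t_{n+1})$. The new prices $Y_1,Y_2,\ldots$ are independent draws from a
distribution that is either known or selected once from a prior. The adjustment
times are independent of that selection and of the prices. A policy is a
stopping time $\tau\in[0,T]$ of the observed history. In the robust regime, an
adversary chooses the path within known bounds.

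\section{Buying Under a Known Price Distribution}

Let new prices have distribution $H$, and let $V(s,p)$ be the supremum of
$\E[u(P_\tau)]$ when the time-to-go is $s$ and the current price is $p$.

\begin{proposition}[\textsc{Stationary Threshold}]\label{p:stat}
Set $b(0):=v$ and $b(s):=v-\E_{P\sim H}[V(s,P)]\in[0,v]$ for $s>0$.
\begin{enumerate}
\item[(i)] It is optimal to buy at the first time $t$ with $P_t\le b(T-t)$.
\item[(ii)] For every $s>0$,
\begin{equation}\label{eq:ode}
b'(s)=-\lambda\,\E_{P\sim H}[(b(s)-P)^+],
\qquad b(0^+)=\E_{P\sim H}[\min\{v,P\}].
\end{equation}
\item[(iii)] The function $b$ is non-increasing and convex on $(0,T]$.
\end{enumerate}
\end{proposition}

A known distribution corresponds to a prior with one point, so we prove this
result together with its Bayesian counterpart.

\section{Buying Under an Unknown Price Distribution}

New prices now follow $H_\theta$, where $\theta$ is unobserved. The distributions
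have jointly measurable densities $h_\theta(p)$ with respect to a common measure.
Under belief $\pi$, the next price has distribution
$\bar H_\pi=\int H_\theta\,\pi(d\theta)$. Observing $p$ changes the belief to
$\Phi(\pi,p)(d\theta)\propto h_\theta(p)\,\pi(d\theta)$. Let $\pi_t$ be the
belief at time $t$, and let $V^B(s,p,\pi)$ be the optimal value.

\subsection{Belief-Dependent Threshold}

The value of a fresh price is
\[
m(s,\pi):=\E_{P\sim\bar H_\pi}\bigl[V^B(s,P,\Phi(\pi,P))\bigr]\quad(s\ge0),
\qquad m(s,\pi):=0\quad(s<0).
\]

\begin{proposition}[\textsc{Bayesian Threshold}]\label{p:bayes}
If $\sigma$ is exponential with rate $\lambda$, then
\begin{equation}\label{eq:warn}
V^B(s,p,\pi)=\E\bigl[\max\{u(p),\,m(s-\sigma,\pi)\}\bigr].
\end{equation}
In particular, $V^B$ is non-increasing in $p$. Set $b(0,\pi):=v$ and
$b(s,\pi):=v-m(s,\pi)\in[0,v]$ for $s>0$. It is optimal to buy at the first time
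$t$ with $P_t\le b(T-t,\pi_t)$. For $p\le v$, immediate purchase is optimal if
and only if $p\le b(s,\pi)$.
\end{proposition}

The maximum in \eqref{eq:warn} is inside the expectation. The agent therefore
does as well as if it knew when the next adjustment would occur.

\subsection{Information Gap}

Let $V^\theta$ be the value when $H_\theta$ is known. With $\theta$ drawn from
the prior $\hat\pi$ and $P_0$ drawn from $H_\theta$, the information gap is
\[
\mathcal G(T,\hat\pi):=
\E\bigl[V^\theta(T,P_0)-V^B(T,P_0,\Phi(\hat\pi,P_0))\bigr].
\]

\begin{assumption}[\textsc{Lower Tail}]\label{a:tail}
There are constants $c,\alpha,\varepsilon>0$ such that each $H_\theta$ is
concentrated on $[p_L^\theta,\infty)$ for some $p_L^\theta\in[0,v)$, and
$H_\theta([p_L^\theta,p_L^\theta+x])\ge cx^\alpha$ for $0\le x\le\varepsilon$.
\end{assumption}

This is part (i) of Assumption 3 of \citet{FH}. They also require a compact
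parameter interval, Lipschitz dependence of $H_\theta$ on $\theta$ in the
$\infty$-Wasserstein distance, and a strongly log-concave prior and likelihood.
We need none of these conditions.

\begin{proposition}[\textsc{Information Gap}]\label{p:gap}
For every prior and every $T>0$, we have
$0\le\mathcal G(T,\hat\pi)\le v(1-e^{-\lambda T})$. Under
Assumption~\ref{a:tail}, we also have
\[
\mathcal G(T,\hat\pi)\le
\sqrt2\,\Bigl(4+\frac v\varepsilon\Bigr)
\Bigl(\frac{4}{\alpha\lambda cT}\Bigr)^{1/\alpha}.
\]
\end{proposition}

This implies the original bound $C\bigl(T^{-1/\alpha}+\sqrt{\log(eT)/T}\bigr)$
for $T\ge1$, and improves its order whenever $\alpha\le2$. In the
exponential-tilt example of Fu and Hu, where $\alpha=1$, the bound improves from
$O(\sqrt{\log T/T})$ to $O(1/T)$.

The policy behind the bound records $\mu:=\min_{t\le T/2}P_t$. It stops at the
first $t\in[T/2,T)$ with
\begin{equation}\label{eq:margin}
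P_t\le\mu+w(T-t),
\qquad\text{where }w(s):=\Bigl(\frac{2}{\alpha\lambda cs}\Bigr)^{1/\alpha},
\end{equation}
and otherwise stops at $T$. No confidence interval is needed because $\mu$ can
only overestimate $p_L^\theta$. An error may raise the price paid, but it cannot
delay the purchase.

\section{Robust Buying Under Price Bounds}

\subsection{Policies and Benchmark}

The adversary chooses a path $p:[0,T]\to[p_L,p_U]$ with known initial price
$p(0)=p_0$. We exclude the trivial cases by assuming $p_L<\min\{v,p_U\}$. Paths
are right-continuous.\footnote{Fu and Hu state no regularity condition, but their
proofs use the fact that a policy stopping at the first passage to a threshold
pays at most that threshold. Right-continuity ensures this, and we use it for
nothing else.} An online policy $\mathcal A$ may randomize. Its payoff
$U^{\mathcal A}(p)$ is compared with $\OPT(p):=\sup_t u(p(t))$ through
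\[
\CR^*:=\sup_{\mathcal A}\inf_p\frac{\E[U^{\mathcal A}(p)]}{\OPT(p)},
\qquad
\Reg^*:=\inf_{\mathcal A}\sup_p\bigl\{\OPT(p)-\E[U^{\mathcal A}(p)]\bigr\},
\]
where $0/0:=1$. A \emph{randomized threshold policy} draws $b$ at time $0$ and
buys at the first $t<T$ with $p(t)\le b$. Failing that, it buys at $T$ if
$p(T)\le v$.

\subsection{One Family of Randomized Thresholds}

Define
\[
a:=\min\{v,p_U\},\qquad d:=v-a,\qquad \ell:=(a-p_0)^+,\qquad M:=a-p_L.
\]
Every feasible price $q$ satisfies $u(q)=d+(a-q)^+$. We call $(a-q)^+$ the
\emph{discount} at $q$. It equals $\ell$ at $p_0$, $M$ at $p_L$, and $0$ at
$p_U$. Let $f(z):=z\log(M/z)$, with $f(0):=0$.

\begin{proposition}[\textsc{Saddle Point}]\label{p:saddle}
For $r\in(0,1]$, let $\varphi_r(z):=r\bigl(d+z+f(z)\bigr)-(d+z)$. Then
\begin{equation}\label{eq:saddle}
\min_{\mathcal A}\sup_p\bigl\{r\,\OPT(p)-\E[U^{\mathcal A}(p)]\bigr\}
=\max_{\ell\le z\le M}\varphi_r(z).
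\end{equation}
The maximum is attained at $z_r:=\max\{\ell,Me^{-1/r}\}$. The minimum is attained
by the randomized threshold
\begin{equation}\label{eq:policy}
b=\min\{p_0,\;a-Me^{-\xi/r}\},\qquad \xi\sim\mathrm{Unif}(0,1).
\end{equation}
\end{proposition}

The weight $r=1$ gives regret, and a competitive ratio of $r$ is achievable
exactly when \eqref{eq:saddle} is nonpositive. Both formulas of Fu and Hu follow.

\subsection{Competitive Ratio and Minimax Regret}

For $v>p_U$, let $x_0>0$ be the unique root of
$x/(v-p_U)+\log x=\log(p_U-p_L)-1$.

\begin{proposition}[\textsc{Competitive Ratio}]\label{p:cr}
The optimal competitive ratio is
\[
\CR^*=
\begin{cases}
0, & v\le p_0,\\[1ex]
\Bigl(1+\log\dfrac{v-p_L}{v-p_0}\Bigr)^{-1}, & p_0<v\le p_U,\\[2ex]
\dfrac{v-p_U}{v-p_U+x_0}, & v>p_U,\ x_0\ge p_U-p_0,\\[2ex]
\dfrac{v-p_0}{v-p_0+(p_U-p_0)\log\frac{p_U-p_L}{p_U-p_0}},
 & v>p_U,\ x_0<p_U-p_0.
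\end{cases}
\]
For $v>p_0$, it is attained by \eqref{eq:policy} with $r=\CR^*$.
\end{proposition}

\begin{proposition}[\textsc{Minimax Regret}]\label{p:reg}
Let $\Delta:=\max\{a-p_0,(a-p_L)/e\}$. Then
$\Reg^*=\Delta\log\bigl((a-p_L)/\Delta\bigr)$, and it is attained by
\eqref{eq:policy} with $r=1$.
\end{proposition}

\section{Conclusion}

The main results of \citet{FH} rest on three elementary facts. The value of a
fresh price falls over time, a sample minimum never underestimates the lowest
possible price, and an equal-revenue flash sale gives no target discount an
advantage. The second fact also shows that the information gap vanishes at rate
$T^{-1/\alpha}$ or faster, with no regularity of the prior or likelihood. We do
not claim a matching lower bound on the gap. We have not revisited the
comparative statics, trend extensions, or empirical study of the original paper.

\clearpage
\setcounter{section}{0}\setcounter{equation}{0}
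\renewcommand{\thesection}{EC.\arabic{section}}
\renewcommand{\theequation}{EC.\arabic{equation}}
\begin{center}
\Large E-Companion for ``Short Proofs for Strategic Buying Agents''
\end{center}

\section{Proofs}

\subsection{Proof of Propositions \ref{p:stat} and \ref{p:bayes}}

\begin{proof}
\emph{The warned agent.}
We construct $m$ together with a function $W$, and then show that $W=V^B$. Put
$m(s,\pi)=0$ for $s<0$, and for $s\ge0$ consider the equations
\begin{equation}\label{eq:fix}
W(s,p,\pi)=\E[\max\{u(p),m(s-\sigma,\pi)\}],\qquad
m(s,\pi)=\E_{P\sim\bar H_\pi}[W(s,P,\Phi(\pi,P))].
\end{equation}
Apply them alternately, starting from $m\equiv0$. The iterates increase, and each
is measurable, takes values in $[0,v]$, and is non-decreasing in $s$. By monotone
convergence, their limits have these properties and solve \eqref{eq:fix}. The
first equation reads
\begin{equation}\label{eq:int}
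e^{\lambda s}W(s,p,\pi)
=u(p)+\lambda\int_0^s e^{\lambda z}\max\{u(p),m(z,\pi)\}\,dz.
\end{equation}
Hence $W$ is continuous in $s\ge0$, and so is $m$ by bounded convergence.

\medskip\noindent\emph{No policy earns more than $W$.}
Fix an initial state $(T,p,\pi)$ and a stopping time $\tau\le T$. Define
\[
m_n:=m(T-t_{n+1},\pi_{t_n}),\qquad
Z_n:=\begin{cases}u(P_\tau),&\tau<t_n,\\
W(T-t_n,Y_n,\pi_{t_n}),&\tau\ge t_n.\end{cases}
\]
Let $\mathcal F_n$ be generated by $Y_0,\ldots,Y_n$ and $t_1,\ldots,t_{n+1}$.
These variables determine whether $\tau<t_{n+1}$. Given them, $Y_{n+1}$ has
distribution $\bar H_{\pi_{t_n}}$. On $\{\tau<t_n\}$ we have $Z_{n+1}=Z_n$, and
on $\{\tau\ge t_n\}$,
\begin{equation}\label{eq:key}
\E[Z_{n+1}\mid\mathcal F_n]
=u(Y_n)\one\{\tau<t_{n+1}\}+m_n\one\{\tau\ge t_{n+1}\}
\le\max\{u(Y_n),m_n\}.
\end{equation}
Averaging the right side over the independent exponential variable $t_{n+1}-t_n$
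gives $Z_n$. Thus $\E[Z_{n+1}]\le\E[Z_n]$. Since $Z_n=u(P_\tau)$ once $t_n>T$,
bounded convergence gives $\E[u(P_\tau)]\le Z_0=W(T,p,\pi)$.

\medskip\noindent\emph{The threshold policy earns $W$.}
Let $\tau$ be the first $t<T$ with $v-P_t\ge m(T-t,\pi_t)$, or $T$ if there is
none. It suffices to check equality in \eqref{eq:key}. If $t_{n+1}>T$, then
$\tau<t_{n+1}$ and $m_n=0$, so equality holds. Otherwise, $m(T-t,\pi_{t_n})$
decreases to $m_n$ as $t\uparrow t_{n+1}$. Stopping in $[t_n,t_{n+1})$ then
implies $v-Y_n\ge m_n$, and not stopping implies $v-Y_n\le m_n$. As $m_n\ge0$,
equality holds in both cases.

Hence $W=V^B$ and the threshold policy is optimal. For $s>0$ and $p\le v$,
equation \eqref{eq:warn} shows that $V^B(s,p,\pi)=v-p$ exactly when
$m(z,\pi)\le v-p$ for almost every $z<s$. By monotonicity and continuity, this
means $p\le b(s,\pi)$. This proves Proposition~\ref{p:bayes} and
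Proposition~\ref{p:stat}(i).

\medskip\noindent\emph{The ODE.}
When $H$ is known, drop $\pi$ and average \eqref{eq:int} over $p\sim H$:
\[
e^{\lambda s}m(s)
=\E[u(P)]+\lambda\int_0^s e^{\lambda z}\,\E[\max\{u(P),m(z)\}]\,dz.
\]
Thus $m(0)=\E[u(P)]$. The integrand is continuous, so differentiation gives
\[
m'(s)=\lambda\,\E[(u(P)-m(s))^+]=\lambda\,\E[(v-m(s)-P)^+].
\]
Substituting $b=v-m$ yields \eqref{eq:ode}. In particular, $b$ is
non-increasing. The ODE then shows that $b'$ is non-decreasing, so $b$ is convex.
\end{proof}

\subsection{Proof of Proposition \ref{p:gap}}

\begin{proof}
An agent who knows $\theta$ can imitate any policy, so $\mathcal G\ge0$. Waiting
until $T$ loses nothing if no adjustment occurs, and loses at most $v$ otherwise.
Hence $\mathcal G\le v(1-e^{-\lambda T})$.

Now impose Assumption~\ref{a:tail}, and let $\tau$ be the policy
\eqref{eq:margin}, which does not depend on $\theta$. Condition on $\theta$ and
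write $q:=p_L^\theta$. Almost surely all prices are at least $q$, so
$V^\theta(T,P_0)\le v-q$. It therefore suffices to bound the mean of
$L:=v-q-u(P_\tau)\in[0,v]$ uniformly in $\theta$.

Let $\delta:=w(T/2)$. For $\delta\le x\le\varepsilon$, put
$s_x:=(T/2)(\delta/x)^\alpha$, so that $w(s_x)=x$. Consider two counts.
\begin{enumerate}
\item[(a)] The number of adjustments in $[0,T/2]$ with price at most $q+x$ is
Poisson. Its mean is at least
\[
\lambda cx^\alpha\,\frac T2=\frac2\alpha\Bigl(\frac x\delta\Bigr)^\alpha
\ge2\log\frac x\delta.
\]
\item[(b)] The number of adjustments with time-to-go $s\in[s_x,T/2]$ and price at
most $q+w(s)$ is Poisson. Since $w(s)\le x\le\varepsilon$ on this interval, its
mean is at least
\[
\int_{s_x}^{T/2}\lambda c\,w(s)^\alpha\,ds
=\int_{s_x}^{T/2}\frac{2\,ds}{\alpha s}=2\log\frac x\delta.
\]
\end{enumerate}
Each count is thus zero with probability at most $(\delta/x)^2$. Suppose both are
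positive. Then (a) gives $\mu\le q+x$. Since $\mu\ge q$, an adjustment counted in
(b) satisfies \eqref{eq:margin}, so $\tau\le T-s_x$. Hence
$P_\tau\le\mu+x\le q+2x$ and $L\le2x$. We conclude that
\[
\Pbb(L>2x)\le\min\{1,2\delta^2/x^2\}\qquad(0<x\le\varepsilon),
\]
the bound being trivial for $x<\delta$. Integrating, and using
$\min\{1,y^2\}\le y$ for the last term, gives
\[
\E[L]\le2\int_0^\infty\min\Bigl\{1,\frac{2\delta^2}{x^2}\Bigr\}dx
+v\,\Pbb(L>2\varepsilon)
\le4\sqrt2\,\delta+\frac{\sqrt2\,v\delta}{\varepsilon}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{p:saddle}}

\begin{proof}
Since $\varphi_r'(z)=r\log(M/z)-1$ is decreasing, the maximum on $[\ell,M]$ is at
$z:=z_r>0$.

\medskip\noindent\emph{The policy.}
The threshold \eqref{eq:policy} is $b=a-Y$, where
$Y:=\max\{\ell,Me^{-\xi/r}\}$. The variable $Y$ has density $r/y$ on $(z,M)$. Its
remaining mass $1-r\log(M/z)$ is at $z$. This mass can be positive only if
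$z=\ell$, and then $Y=z$ means buying at once at $p_0$.

Fix a path and let $x\in[\ell,M]$ be the supremum of its discounts, so that
$\OPT(p)=d+x$. The policy always earns at least $d$, because it buys by the
deadline when $d>0$. It earns at least $d+Y$ on the atom, and also whenever
$Y<x$. Therefore
\[
\E[U^{\mathcal A}(p)]\ge d+z\Bigl(1-r\log\frac Mz\Bigr)+r(x-z)^+
\ge r(d+x)-\varphi_r(z).
\]

\medskip\noindent\emph{The adversary.}
Let $X:=\min\{M,z/\zeta\}$, where $\zeta$ is uniform on $(0,1)$ and independent
of the policy's randomization. Then $\Pbb(X\ge y)=\min\{1,z/y\}$ for $0<y\le M$,
so $\E[X]=z+f(z)$.

Let the path $\hat p$ move linearly from $p_0$ to $p_L$ on $[0,T/2]$ and then stay
constant. Let $t_X$ be the last time in $[0,T/2]$ at which $\hat p\ge a-X$. This
time is positive, because $X>\ell$ unless $p_0=p_L$. The adversary follows
$\hat p$ on $[0,t_X)$ and posts $p_U$ from $t_X$ onward. The resulting path is
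feasible and has $\OPT=d+X$.

Take any policy and condition on its randomization. Let $y$ be the discount at
which it buys on $\hat p$, with $y=0$ if it never buys. The two paths agree before
$t_X$, so a purchase before $t_X$ on the adversary's path has discount $y$ and
requires $y\le X$. Any other outcome pays at most $d$. The expected payoff is thus
at most $d+y\,\Pbb(X\ge y)\le d+z$. Averaging over the policy's randomization gives
\[
\sup_p\bigl\{r\,\OPT(p)-\E[U^{\mathcal A}(p)]\bigr\}
\ge r\bigl(d+z+f(z)\bigr)-(d+z)=\varphi_r(z).\qedhere
\]
\end{proof}

\subsection{Proof of Propositions \ref{p:cr} and \ref{p:reg}}

\begin{proof}
For $r=1$ we have $\varphi_1=f$ and $z_1=\Delta$. This proves
Proposition~\ref{p:reg}.

A policy has competitive ratio at least $r\in(0,1]$ exactly when
$r\,\OPT(p)\le\E[U^{\mathcal A}(p)]$ on every path. By
Proposition~\ref{p:saddle}, such a policy exists exactly when $\varphi_r\le0$ on
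$[\ell,M]$, and then \eqref{eq:policy} is one. Hence
\[
\CR^*=\frac1{1+\sup_z g(z)},\qquad g(z):=\frac{z\log(M/z)}{d+z},
\]
where $z$ ranges over the positive points of $[\ell,M]$.

If $v\le p_U$, then $d=0$ and $\sup g=\log(M/\ell)$, which is infinite when
$v\le p_0$. This gives the first two lines of the formula. If $v>p_U$, then
$d>0$ and $g'(z)$ has the sign of $\log(M/z)-1-z/d$. This expression is strictly
decreasing, vanishes at $x_0$, and is negative at $M$. The supremum is therefore
attained at $\max\{\ell,x_0\}$. The identity $\log(M/x_0)=1+x_0/d$ gives
$g(x_0)=x_0/d$, which yields the third line. Substituting $z=\ell=p_U-p_0$ yields
the fourth.
\end{proof}

\end{document}
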